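\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Anti-pluricanonical representations]{Anti-pluricanonical representations and cone conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PsAut}{\operatorname{PsAut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
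\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\maketitle

\begin{abstract}
We study the action of pseudo-automorphisms on the anti-pluricanonical sections of a projective variety of Calabi--Yau type. Modulo the connected automorphism group, the image is virtually contained in an algebraic torus in the log canonical case, and it is finite in the kawamata log terminal case. Examples show that both statements are sharp. As a corollary, the Kawamata--Morrison--Totaro cone conjecture for a pair does not depend on the boundary divisor.
\end{abstract}

\tableofcontents

\section{Introduction}

The main result of this paper is the following theorem (cf.~Theorem \ref{main-body}). It describes the {\em anti-pluricanonical representation}
$$
\rho_{-m}:\PsAut(X,\Delta)\to \GL\bigl(H^0(X,-m(K_X+\Delta))\bigr)
$$
of the group of pseudo-automorphisms preserving $\Delta$. The terminology is explained in Definitions \ref{def-cy} and \ref{def-rep}.

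\begin{thm}\label{main-lc}
Let $(X,\Delta)$ be a projective pair of log canonical Calabi--Yau type, and let $m$ be a positive integer such that $m\Delta$ is integral. Let $H$ be the Zariski closure of the image of $\rho_{-m}$, and put $A=\rho_{-m}(\Aut^0(X,\Delta))$. Then $H^0/A$ is an algebraic torus. In particular, $\rho_{-m}(\PsAut(X,\Delta))/A$ is virtually abelian.
\end{thm}

In the kawamata log terminal case, the torus is trivial.

\begin{thm}[cf.~Theorem \ref{main-body}]\label{main-klt}
In {\em Theorem \ref{main-lc}}, assume that $(X,\Delta)$ is of kawamata log terminal Calabi--Yau type. Then $A$ has finite index in $\rho_{-m}(\PsAut(X,\Delta))$.
\end{thm}

Pluricanonical representations are finite by a theorem of Nakamura--Ueno and Deligne (see \cite{nu} and \cite[Theorem 14.10]{ueno}). Fujino and Gongyo extended this to log canonical pairs with semi-ample log canonical divisor in \cite{fg}. For $-K_X$, finiteness already fails on $\mathbb P^n$, so the problem is to understand the image modulo the connected automorphism group. On Halphen surfaces, the action on the base of the anticanonical fibration was analyzed by Gizatullin in \cite{gizatullin}. On the other hand, McMullen constructed in \cite{mcmullen} automorphisms of rational surfaces which multiply a $2$-form with poles along a cuspidal cubic by a number of infinite order. Hence some condition on singularities is necessary. We have not found the problem treated in arbitrary dimension. Our next theorem shows that Theorems \ref{main-lc} and \ref{main-klt} cannot be improved.

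\begin{thm}[cf.~Examples \ref{ex-lc} and \ref{ex-nef}]\label{main-ex}
The following varieties exist.
\begin{itemize}
\item[(i)] A smooth rational threefold $X$ of log canonical Calabi--Yau type such that $\Aut^0(X)$ is trivial and $\Aut(X)$ acts on $|-K_X|$ through an infinite group.
\item[(ii)] A smooth projective fourfold $X$ such that $-K_X$ is nef and $\rho_{-1}(\Aut(X))/\rho_{-1}(\Aut^0(X))$ is not virtually solvable.
\end{itemize}
\end{thm}

Theorem \ref{main-klt} is related to the following conjecture. Here $\mathrm{Nef}^e(X)$ and $\overline{\mathrm{Mov}}^e(X)$ are the intersections of the nef cone and of the closed movable cone with the effective cone in $N^1(X)_{\mathbb R}$.

\begin{conj}[{Cone conjecture (cf.~\cite[Conjecture 2.1]{totaro})}]\label{cone}
Let $(X,B)$ be a projective $\mathbb Q$-factorial kawamata log terminal pair with $K_X+B\equiv 0$.
\begin{itemize}
\item[(1)] The action of $\Aut(X,B)$ on $\mathrm{Nef}^e(X)$ has a rational polyhedral fundamental domain.
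\item[(2)] The action of $\PsAut(X,B)$ on $\overline{\mathrm{Mov}}^e(X)$ has a rational polyhedral fundamental domain.
\end{itemize}
\end{conj}

The two cones depend only on $X$, while the two groups depend on $B$, which usually moves in a linear system. So the conjecture predicts that, up to finite index, the image of $\Aut(X,B)$ in $\GL(N^1(X))$ is the same for every $B$. We prove this prediction in every dimension.

\begin{thm}[cf.~Corollaries \ref{cor-index} and \ref{cor-cone}]\label{main-cone}
Let $(X,B)$ be as in {\em Conjecture \ref{cone}}. Then $\Aut^0(X)\cdot\Aut(X,B)$ has finite index in $\Aut(X)$, and $\Aut^0(X)\cdot\PsAut(X,B)$ has finite index in $\PsAut(X)$. Consequently, each part of {\em Conjecture \ref{cone}} holds for one choice of $B$ if and only if it holds for all of them.
\end{thm}

We do not prove Conjecture \ref{cone} itself. For other recent work on its consequences, see Serebrennikov's paper \cite{serebrennikov}. Theorem \ref{main-klt} would also follow from another such consequence, namely, the finiteness of the small modifications of a kawamata log terminal Calabi--Yau pair which have a polarization of bounded degree. That route is not available for Theorem \ref{main-lc}, because the corresponding finiteness fails for the log canonical pairs of Example \ref{ex-lc}.

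Let us explain the proof. We move anti-pluricanonical sections by the algebraic group $H^0$ and obtain a family of Calabi--Yau pairs over $H^0$. As in \cite{nu} and \cite{fg}, we pass to cyclic covers on which the pluricanonical forms become ordinary forms. The divisor along which the periods of these forms branch is invariant under a Zariski dense subgroup of $H^0$, so it is empty. Therefore, the periods have no monodromy along unipotent orbits. Mixed Hodge theory then provides a logarithmic form on the total space, and its kernel gives a vector field on $X$. The idea of trivializing a family of Calabi--Yau pairs by Hodge theory is due to Ambro in the kawamata log terminal case (see \cite[Sections 2 and 3]{ambro}).

The paper is organized as follows. Section \ref{sec-pre} fixes the notation and states the known results that we use. In Section \ref{sec-main}, we prove Theorems \ref{main-lc} and \ref{main-klt} in three steps: periods in \ref{sub-period}, vector fields in \ref{sub-field}, and algebraic groups in \ref{sub-group}. Section \ref{sec-app} contains applications, including Theorem \ref{main-cone}. In Section \ref{sec-ex}, we construct the examples of Theorem \ref{main-ex}.

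All varieties are defined over $\mathbb C$, and all boundary divisors are $\mathbb Q$-divisors. For singularities of pairs we follow \cite{km}, and we write {\em lc} and {\em klt} for log canonical and kawamata log terminal.

\section{Preliminaries}\label{sec-pre}

In this section, $X$ is a normal projective variety of dimension $n$ and $\Delta$ is an effective $\mathbb Q$-divisor on $X$. We do not assume that $K_X+\Delta$ is $\mathbb Q$-Cartier.

\begin{defn}[Calabi--Yau type]\label{def-cy}
The pair $(X,\Delta)$ is of {\em lc} (resp.~{\em klt}) {\em Calabi--Yau type} if there is a $\mathbb Q$-divisor $B\geq\Delta$ such that $K_X+B\sim_{\mathbb Q}0$ and $(X,B)$ is lc (resp.~klt). We omit $\Delta$ from the notation when $\Delta=0$.
\end{defn}

\begin{say}[Anti-pluricanonical sections]\label{say-sections}
Let $m$ be a positive integer such that $m\Delta$ is integral. We identify
$$
V_m:=H^0(X,-m(K_X+\Delta))
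$$
with the space of sections of $(\bigwedge^nT_{X_\reg})^{\otimes m}$ which vanish along $m\Delta$. For $0\ne s\in V_m$, we put
$$
B_s=\frac1m\Div(s).
$$
Then $B_s\geq \Delta$, and the rational $m$-canonical form $s^{-1}$ trivializes $m(K_X+B_s)$. The tensor $s$ makes sense on every birational model of $X$. The log discrepancy of a prime divisor $E$ over $X$ with respect to $(X,B_s)$ is $1-\frac1m\ord_E(s)$.
\end{say}

\begin{defn}[Anti-pluricanonical representations]\label{def-rep}
Let $\PsAut(X,\Delta)$ be the group of birational maps $g:X\dashrightarrow X$ which are isomorphisms in codimension one and satisfy $g_*\Delta=\Delta$. The push-forward of tensors defines the {\em anti-pluricanonical representation}
$$
\rho_{-m}:\PsAut(X,\Delta)\to\GL(V_m).
$$
We denote its image by $\Gamma_m$ and the Zariski closure of $\Gamma_m$ by $H_m$. We put $A_m=\rho_{-m}(\Aut^0(X,\Delta))$, where the superscript $0$ denotes the identity component.
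\end{defn}

\begin{say}[Vector fields]\label{say-fields}
Since $X$ is normal and the characteristic is zero, the Lie algebra of $\Aut^0(X,\Delta)$ consists of the vector fields which are regular outside a subset of codimension $\geq 2$ and are tangent to every component of $\Delta$. The group $A_m$ is a closed connected subgroup of $\GL(V_m)$. Its Lie algebra consists of the Lie derivatives $\mathcal L_w$ along these vector fields $w$. This description is invariant under $\PsAut(X,\Delta)$. Hence $\Aut^0(X,\Delta)$ is normal in $\PsAut(X,\Delta)$, and $A_m$ is normal in $H_m$.
\end{say}

The next two lemmas allow us to work with general sections of a sufficiently divisible degree.

\begin{lem}\label{lem-general}
Assume that $m\geq 2$ and that $(X,B_{s_0})$ is lc {\em(}resp.~klt{\em)} for some $s_0\in V_m$. Then the same holds for every $s$ in a dense Zariski open subset of $V_m$.
\end{lem}

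\begin{proof}
Take a resolution $X'\to X$ on which $\Div_{X'}(s)=F+D_s$ for every nonzero $s\in V_m$, where $F$ is a fixed divisor with simple normal crossing support and the $D_s$ form a free linear system. Since $F\leq\Div_{X'}(s_0)$, the coefficients of $\frac1mF$ are $\leq1$ (resp.~$<1$). For general $s$, the divisor $D_s$ is smooth and transversal to $F$ by Bertini's theorem. The lemma follows from \ref{say-sections}.
\end{proof}

\begin{lem}\label{lem-multiple}
Let $k$ be a positive integer. If $H^0_{km}/A_{km}$ is a torus {\em(}resp.~trivial{\em)}, then so is $H_m^0/A_m$.
\end{lem}

\begin{proof}
Let $\widehat H$ be the Zariski closure of the image of $\PsAut(X,\Delta)$ in $\GL(V_m)\times\GL(V_{km})$, and let $\widehat A$ be the image of $\Aut^0(X,\Delta)$. Every $(h,h')\in\widehat H$ satisfies $(hs)^k=h'(s^k)$ for $s\in V_m$. If $h'=1$, then $h$ is a scalar with $h^k=1$. Thus $\widehat H^0/\widehat A\to H^0_{km}/A_{km}$ is an isogeny. Since $\widehat H^0/\widehat A\to H_m^0/A_m$ is surjective, we are done.
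\end{proof}

We now state the two known theorems used in Section \ref{sec-main}. Let $Y$ be a smooth quasi-projective variety, possibly disconnected. A regular $k$-form on $Y$ is called {\em logarithmic} if it has logarithmic poles on a smooth compactification with simple normal crossing boundary. This does not depend on the compactification, and it is preserved by pull-backs.

\begin{thm}[{Deligne \cite[2.3.5, 3.2.5, 3.2.13, 3.2.14, 4.2.6, and 4.2.8]{deligne}}]\label{thm-deligne}
\
\begin{itemize}
\item[(1)] Logarithmic $k$-forms on $Y$ are closed, and taking cohomology classes identifies them with $F^kH^k(Y,\mathbb C)$. The maps on cohomology induced by morphisms are strictly compatible with the Hodge filtration $F$.
\item[(2)] Let $q$ be a smooth projective morphism onto a smooth connected variety. Then the local system $R^kq_*\mathbb C$ is semi-simple, and each of its rank one sub-local systems has finite monodromy.
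\end{itemize}
\end{thm}

\begin{thm}[{Fujino--Gongyo \cite[Theorem 1.1]{fg}}]\label{thm-fg}
Let $(X,B)$ be a projective lc pair such that $K_X+B$ is semi-ample and $m(K_X+B)$ is Cartier. Then the group $\Bir(X,B)$ of crepant birational self-maps acts on $H^0(X,m(K_X+B))$ through a finite group.
\end{thm}

\section{Structure of anti-pluricanonical representations}\label{sec-main}

This section is devoted to the proof of the following theorem, which contains Theorems \ref{main-lc} and \ref{main-klt}.

\begin{thm}\label{main-body}
Let $(X,\Delta)$ be a projective pair of lc Calabi--Yau type, and let $m$ be a positive integer such that $m\Delta$ is integral.
\begin{itemize}
\item[(1)] The group $H_m^0/A_m$ is an algebraic torus.
\item[(2)] If $(X,\Delta)$ is of klt Calabi--Yau type, then $H_m^0=A_m$. In particular, $\Gamma_m/A_m$ is finite.
\end{itemize}
\end{thm}

We refer to the situation of (2) as {\em the klt case}. By Lemma \ref{lem-multiple}, we may replace $m$ with a multiple. So we assume that $m\geq2$ and that $(X,B_s)$ is lc, and klt in the klt case, for general $s\in V_m$ (cf.~Lemma \ref{lem-general}). From now on, we write $V$, $\Gamma$, $H$, and $A$ without the index $m$.

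\subsection{Periods}\label{sub-period}

We put $N=\dim V+1$ and fix general elements $s_1,\dots,s_N\in V$. Any $N-1$ of them form a basis of $V$. Hence an endomorphism of $V$ having all the $s_i$ as eigenvectors is a scalar. We put $r=mN$, and for $h\in H^0$ we set
$$
\sigma(h)=(hs_1)\cdots(hs_N)\in V_r,\qquad
B(h)=B_{\sigma(h)}=\frac1N\sum_{i=1}^NB_{hs_i}.
$$
For $h$ in a Zariski open neighborhood of the identity, each $(X,B_{hs_i})$ is lc. Then so is $(X,B(h))$. The same holds with ``klt'' in the klt case.

\begin{say}[Cyclic covers]\label{say-cover}
Let $Z\subset X$ be a closed subset of codimension $\geq2$ which contains the singular locus. We consider
$$
Y^Z=\Bigl\{(x,\alpha,h)\ \Big|\ x\in X\setminus Z,\ \alpha\in\textstyle\bigwedge^nT_x^*X,\ h\in H^0,\ \langle\alpha^{\otimes r},\sigma(h)(x)\rangle=1\Bigr\}.
$$
It is an \'etale $\mu_r$-cover of the open subset of $(X\setminus Z)\times H^0$ where $\sigma$ does not vanish. The projection $p:Y^Z\to H^0$ is smooth, and $\alpha$ defines a tautological relative $n$-form $\omega$. Its restriction $\omega_h$ to the fiber $Y_h^Z$ vanishes nowhere, and $\omega_h^{\otimes r}$ is the pull-back of $\sigma(h)^{-1}$.

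By resolution of singularities and generic smoothness, there is a dense Zariski open set $T^Z\subset H^0$ over which $p$ extends to a smooth projective morphism $\overline p$ with relatively simple normal crossing boundary. In particular, $p$ is a topological fiber bundle over $T^Z$. We shrink $T^Z$ so that $(X,B(h))$ is lc, and klt in the klt case, for every $h\in T^Z$.
\end{say}

\begin{lem}\label{lem-log}
For $h\in T^Z$, the form $\omega_h$ is logarithmic. In the klt case, it extends to a holomorphic form on $\overline p^{-1}(h)$.
\end{lem}

\begin{proof}
Let $E'$ be a prime divisor on $\overline p^{-1}(h)$. Its valuation restricts to $e\cdot\ord_E$ on $\mathbb C(X)$, where $E$ is a prime divisor over $X$ and $e$ is a positive integer. The ramification formula gives
$$
1+\ord_{E'}(\omega_h)=e\Bigl(1-\frac1r\ord_E\sigma(h)\Bigr).
$$
By \ref{say-sections}, the right hand side is nonnegative, and it is positive in the klt case.
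\end{proof}

\begin{say}[The local system of periods]\label{say-period}
Let $\mathcal P^Z$ be the sheaf of holomorphic functions on $T^Z$ which are locally of the form
$$
h\mapsto\int_{c_h}\omega_h,
$$
where $c_h\in H_n(Y_h^Z,\mathbb C)$ is a flat family of homology classes. It is a quotient of the local system of homology groups. Its dual $\mathcal M^Z$ is the smallest sub-local system of $R^np_*\mathbb C$ which contains all the classes $[\omega_h]$.

If $Z\subset Z'$, then $\mathcal P^{Z'}\subset\mathcal P^Z$ on $T^Z\cap T^{Z'}$, because $Y^{Z'}$ is open in $Y^Z$. We fix $Z$ such that the rank of $\mathcal P^Z$ is minimal. Then
\begin{equation}\label{eq-stable}
\mathcal P^{Z'}=\mathcal P^Z\quad\text{on } T^Z\cap T^{Z'}\text{ for every } Z'\supset Z.
\end{equation}
For this choice of $Z$, we write $Y$, $T$, $\mathcal P$, and $\mathcal M$ without the superscript.
\end{say}

The following proposition is the key point of this paper.

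\begin{prop}\label{prop-extend}
The monodromy representation of $\mathcal M$ factors through $\pi_1(T)\to\pi_1(H^0)$.
\end{prop}

\begin{proof}
It is enough to prove this for the dual $\mathcal P$. Let $g\in\PsAut(X,\Delta)$ be such that $\gamma=\rho_{-m}(g)$ lies in $H^0$. We can find closed subsets $Z_1,Z_2\supset Z$ of codimension $\geq2$ such that $g$ induces an isomorphism $X\setminus Z_1\simeq X\setminus Z_2$. Since $\sigma(\gamma h)=g_*\sigma(h)$, the map
$$
(x,\alpha,h)\mapsto(g(x),g_*\alpha,\gamma h)
$$
is an isomorphism $Y^{Z_1}\simeq Y^{Z_2}$. It preserves $\omega$ and covers the left translation by $\gamma$. By (\ref{eq-stable}), the pull-back of $\mathcal P$ by this translation coincides with $\mathcal P$ on a dense Zariski open set.

Let $\Sigma$ be the union of the prime divisors $Q\subset H^0$ such that $\mathcal P$ has nontrivial monodromy along a small loop around a general point of $Q$. This condition does not change when we shrink $T$. Every such $Q$ is contained in $H^0\setminus T$, so $\Sigma$ is a proper Zariski closed subset. By the previous paragraph, $\Sigma$ is invariant under left translation by $\Gamma\cap H^0$. This subgroup is Zariski dense in $H^0$. Hence $\Sigma$ is invariant under $H^0$, and therefore it is empty.

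Since $H^0$ is smooth, the map $\pi_1(T)\to\pi_1(H^0)$ is surjective, and its kernel is normally generated by the small loops around the divisorial components of $H^0\setminus T$. This proves the proposition.
\end{proof}

\begin{lem}\label{lem-curve}
Let $L\subset H^0$ be a closed subgroup isomorphic to $\mathbb G_a$ or $\mathbb G_m$. If $L\simeq\mathbb G_m$, assume that we are in the klt case. Take $h_0\in T$ and put $S_0=Lh_0\cap T$. Then $\mathcal M|_{S_0}$ has finite monodromy.
\end{lem}

\begin{proof}
By Proposition \ref{prop-extend}, the monodromy factors through $\pi_1(Lh_0)$. This group is trivial if $L\simeq\mathbb G_a$.

Suppose that $L\simeq\mathbb G_m$. Then the monodromy group is cyclic. By Lemma \ref{lem-log} and the minimality of $\mathcal M$, the local system $\mathcal M$ is contained in the image of $R^n\overline p_*\mathbb C$. We apply Theorem \ref{thm-deligne} (2) to $\overline p$ over $S_0$. It shows first that $\mathcal M|_{S_0}$ is isomorphic to a direct summand of the semi-simple local system $(R^n\overline p_*\mathbb C)|_{S_0}$. Having cyclic monodromy, $\mathcal M|_{S_0}$ is then a direct sum of local systems of rank one. The same theorem shows that each of them has finite monodromy.
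\end{proof}

\subsection{Vector fields}\label{sub-field}

In this subsection, we convert the finiteness of monodromy into a vector field on $X$.

\begin{prop}\label{prop-field}
Let $L$ be as in {\em Lemma \ref{lem-curve}}. Then $L\subset A\cdot\mathbb C^*$, where $\mathbb C^*\subset\GL(V)$ is the group of scalars.
\end{prop}

\begin{proof}
Let $\xi$ be a generator of $\Lie L$. Both groups are connected, so it suffices to show that $\xi\in\Lie A+\mathbb C\cdot\id$. We divide the proof into four steps.

\begin{step}[Choice of a curve]
By Lemma \ref{lem-curve}, there is a connected finite \'etale cover $S\to S_0$ on which $\mathcal M$ becomes trivial. Let $Y_S\to S$ be the base change of $p$. Let $\mathcal B\subset X\times S$ be the reduced divisor of zeros of $\sigma$. It has no vertical components.

We fix a general point $t\in S$, and denote its image in $H^0$ by $h$. By generic smoothness, for every component $P$ of $B(h)$, the divisor $\mathcal B$ is smooth over $S$ at a general point of $P\times\{t\}$. We take the analytic coordinate $\tau$ on $S$ at $t$ for which the map to $H^0$ is $\tau\mapsto\exp(\tau\xi)h$.
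\end{step}

\begin{step}[A logarithmic form on the total space]
Since $S$ is an affine curve, the second cohomology of every local system on $S$ vanishes. By the Leray spectral sequence, the image of
$$
H^n(Y_S,\mathbb C)\to H^n(Y_h,\mathbb C)
$$
is the subspace of monodromy invariant classes. The class $[\omega_h]$ belongs to this image, because $\mathcal M$ is trivial on $S$. It also belongs to $F^n$ by Lemma \ref{lem-log}. By the strictness in Theorem \ref{thm-deligne} (1), there is a logarithmic $n$-form $\Theta$ on the $(n+1)$-fold $Y_S$ whose restriction to $Y_h$ has the class $[\omega_h]$. A logarithmic form is determined by its class, so
$$
\Theta|_{Y_h}=\omega_h.
$$
For $\zeta\in\mu_r$, we have $\zeta^*\omega=\zeta\omega$. Replacing $\Theta$ with $\frac1r\sum_\zeta\zeta^{-1}\zeta^*\Theta$, we may assume that $\zeta^*\Theta=\zeta\Theta$.

The form $\omega_h$ vanishes nowhere. Hence, at each point of $Y_h$, the kernel of $\Theta$ is a line transversal to $Y_h$. So there is a unique vector field $v$ along $Y_h$ which lifts $\partial/\partial\tau$ and satisfies $\iota_v\Theta=0$. It is algebraic and $\mu_r$-invariant. Thus it descends to a vector field on $X\times S$ along $X\times\{t\}$, which we write as
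$$
v=\frac{\partial}{\partial\tau}+w.
$$
Here $w$ is a rational vector field on $X$ which is regular outside $Z\cup\Supp B(h)$.
\end{step}

\begin{step}[Regularity along the boundary]
Let $P$ be a component of $B(h)$, and let $b>0$ be its coefficient. We claim that $v$ is regular and tangent to $\mathcal B$ at a general point of $P\times\{t\}$.

Take analytic coordinates $(x,z_2,\dots,z_n,\tau)$ on $X\times S$ at such a point with $\mathcal B=\{x=0\}$. We put $dz=dz_2\wedge\dots\wedge dz_n$. Modulo $d\tau$, we have
$$
\omega=\varphi\,dx\wedge dz,
$$
where $\varphi$ is a function on the cover such that $\varphi^r$ is a unit times $x^{-rb}$. Since $\Theta$ and $\varphi$ transform by the same character of $\mu_r$, we can write $\Theta=\varphi\theta$. Here $\theta$ is an $n$-form on a neighborhood in $X\times S$ which is meromorphic along $\mathcal B$.

Each local branch of the normalized cover is smooth and is given by $x=y^e$ for some $e\geq1$. The forms $dx/x,dz_2,\dots,dz_n,d\tau$ pull back to a basis of the $1$-forms with logarithmic poles along $\{y=0\}$. Expand $\theta$ in the wedge products of these forms. Since $\Theta$ is logarithmic, every coefficient of $\theta$ has order at least $b$ along $\{x=0\}$. This order is an integer and $b>0$, so it is at least one. Therefore
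$$
\frac{\theta}{x}=\iota_u\Bigl(d\tau\wedge\frac{dx}{x}\wedge dz\Bigr),\qquad
u=a_0\frac{\partial}{\partial\tau}+a_1x\frac{\partial}{\partial x}+\sum_{j=2}^na_j\frac{\partial}{\partial z_j},
$$
with holomorphic functions $a_j$, the derivatives being taken in the chosen coordinates. The equality $\Theta|_{Y_h}=\omega_h$ says that $a_0=1$ on $\{\tau=0\}$. The kernel of $\Theta$ is spanned by $u$, so $v=u|_{\tau=0}$. This proves the claim.

It follows that $w$ is regular in codimension one. If $P$ is a component of $\Delta$, then $P\times S\subset\mathcal B$, and hence $w$ is tangent to $P$. By \ref{say-fields}, we have $\mathcal L_w\in\Lie A$.
\end{step}

\begin{step}[Conclusion]
We put $s_i(\tau)=\exp(\tau\xi)hs_i$ and consider the rational function
$$
c_i=\frac{(\xi+\mathcal L_w)(hs_i)}{hs_i}
$$
on $X$. Locally, write $s_i(\tau)=f_i\,\varepsilon$, where $\varepsilon$ is a frame of $(\bigwedge^nT_{X_\reg})^{\otimes m}$ independent of $\tau$. Then
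$$
c_i=\frac{v(f_i)}{f_i}\Big|_{\tau=0}+\frac{\mathcal L_w\varepsilon}{\varepsilon}.
$$
This is regular outside $Z\cup\Supp B(h)$. At the points considered in Step 3, the function $f_i$ is a unit times a power of $x$, and $v(x)$ is divisible by $x$. So $c_i$ is regular there too. Since $X$ is normal and projective, $c_i$ is constant.

Thus $hs_1,\dots,hs_N$ are all eigenvectors of $\xi+\mathcal L_w$. By the choice of the $s_i$, this endomorphism is a scalar.\qedhere
\end{step}
\end{proof}

\subsection{Algebraic groups}\label{sub-group}

It remains to control the scalars.

\begin{lem}\label{lem-scalar}
The group $\Gamma\cap\mathbb C^*$ is finite.
\end{lem}

\begin{proof}
Fix $s\in V$ such that $(X,B_s)$ is lc. If $\rho_{-m}(g)=\lambda\cdot\id$, then $g$ multiplies the form $s^{-1}$ by a constant. Hence $g$ preserves all the log discrepancies of $(X,B_s)$, that is, $g\in\Bir(X,B_s)$. It acts on the line $H^0(X,m(K_X+B_s))=\mathbb Cs^{-1}$ by $\lambda^{-1}$. By Theorem \ref{thm-fg}, there are only finitely many possibilities for $\lambda$.
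\end{proof}

\begin{proof}[Proof of Theorem \ref{main-body}]
Let $u\ne1$ be a unipotent element of $H^0$. It lies in a closed subgroup isomorphic to $\mathbb G_a$. By Proposition \ref{prop-field}, we have $u\in A\cdot\mathbb C^*$. The image of $u$ in the torus $(A\cdot\mathbb C^*)/A$ is unipotent, so $u\in A$. Every unipotent element of $H^0/A$ is the image of a unipotent element of $H^0$. Thus the connected linear algebraic group $H^0/A$ has no nontrivial unipotent elements, and so it is a torus. This is (1).

The group $H^0$ is generated by its closed subgroups isomorphic to $\mathbb G_a$ or $\mathbb G_m$. In the klt case, Proposition \ref{prop-field} therefore gives $H^0\subset A\cdot\mathbb C^*$. Since $A\subset\Gamma$, we obtain
$$
\Gamma\cap H^0\subset A\cdot(\Gamma\cap\mathbb C^*).
$$
By Lemma \ref{lem-scalar}, the right hand side is a finite union of cosets of $A$. Taking Zariski closures, we obtain $H^0=A$. This is (2).
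\end{proof}

\section{On cone conjecture}\label{sec-app}

In this section, we apply Theorem \ref{main-body} with $\Delta=0$. Let $G_0(X)$ be the normal subgroup of $\PsAut(X)$ consisting of the elements which preserve every effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}-K_X$.

\begin{thm}\label{thm-all}
Let $X$ be a projective variety of lc {\em(}resp.~klt{\em)} Calabi--Yau type. Then the group
$$
\PsAut(X)/(\Aut^0(X)\cdot G_0(X))
$$
is virtually abelian {\em(}resp.~finite{\em)}.
\end{thm}

\begin{proof}
Let $\mathcal K\subset\mathbb C(X)$ be the field generated by the ratios $s/s'$, where $s,s'\in V_k\setminus\{0\}$ and $k$ is arbitrary. It is finitely generated over $\mathbb C$. Since $s/s'=ss'^{\,l-1}/s'^{\,l}$ for every $l$, there is an integer $m$ such that $V_m\neq0$ and the ratios of elements of $V_m$ generate $\mathcal K$.

Let $g\in\ker\rho_{-m}$. Then $g$ acts trivially on $\mathcal K$. Take $0\ne s_0\in V_m$. For $0\ne s\in V_k$, both $s^m/s_0^k$ and $s_0$ are fixed by $g$. Hence $g$ preserves $B_s$. This shows that $\ker\rho_{-m}\subset G_0(X)$. So the group in question is a quotient of $\Gamma_m/A_m$, and we apply Theorem \ref{main-body}.
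\end{proof}

\begin{cor}\label{cor-index}
Let $(X,B)$ be a projective klt pair with $K_X+B\equiv0$. Then $\Aut^0(X)\cdot\PsAut(X,B)$ has finite index in $\PsAut(X)$, and $\Aut^0(X)\cdot\Aut(X,B)$ has finite index in $\Aut(X)$.
\end{cor}

\begin{proof}
We have $K_X+B\sim_{\mathbb Q}0$ by \cite[Chapter V, 4.9.~Corollary]{nakayama}. Hence $G_0(X)\subset\PsAut(X,B)$, and the first assertion follows from Theorem \ref{thm-all}. If an automorphism is written as $ag$ with $a\in\Aut^0(X)$ and $g\in\PsAut(X,B)$, then $g$ is an automorphism. This gives the second assertion.
\end{proof}

\begin{cor}\label{cor-cone}
Let $(X,B)$ be as in {\em Conjecture \ref{cone}}. Then {\em Conjecture \ref{cone} (1)} {\em(}resp.~{\em(2))} is equivalent to the same statement for the group $\Aut(X)$ {\em(}resp.~$\PsAut(X)${\em)}. In particular, it is independent of $B$.
\end{cor}

\begin{proof}
Let $C^e$ be the relevant cone, let $C$ be its interior, and let $C_+$ be the convex hull of the rational points of $\overline C$. For a subgroup $G\subset\GL(N^1(X)_{\mathbb Z})$ preserving $C^e$, we consider the following condition.
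\begin{itemize}
\item[($*$)] There is a rational polyhedral cone $\Pi\subset C^e$ with $G\cdot\Pi=C^e$.
\end{itemize}
By Looijenga's results \cite[Proposition 4.1 and Application 4.14]{looijenga}, if a rational polyhedral cone $\Pi\subset C_+$ satisfies $G\cdot\Pi\supset C$, then $G\cdot\Pi=C_+$ and $G$ has a rational polyhedral fundamental domain on $C_+$. Hence ($*$) is equivalent to the existence of a rational polyhedral fundamental domain on $C^e$.

Condition ($*$) passes to overgroups. It also passes to subgroups of finite index, since we may replace $\Pi$ with the convex hull of finitely many translates. Finally, $\Aut^0(X)$ acts trivially on $N^1(X)$. So the assertion follows from Corollary \ref{cor-index}.
\end{proof}

When there are no vector fields, we obtain a boundary which is invariant under the whole group, even if this group is infinite.

\begin{cor}\label{cor-invariant}
Let $X$ be a projective variety of klt Calabi--Yau type such that $\Aut^0(X)$ is trivial.
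\begin{itemize}
\item[(1)] There is a $\PsAut(X)$-invariant effective $\mathbb Q$-divisor $B$ such that $(X,B)$ is klt and $K_X+B\sim_{\mathbb Q}0$.
\item[(2)] If $\kappa(X,-K_X)>0$, then $\PsAut(X)$ fixes a nonconstant rational function on $X$.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem \ref{main-body}, every $\Gamma_m$ is finite. Take $s\in V_m$ such that $(X,B_s)$ is klt. For $\gamma\in\Gamma_m$, the pair $(X,B_{\gamma s})$ is crepant birational to $(X,B_s)$, so it is klt. The average of the divisors $B_{\gamma s}$ satisfies (1). For (2), take $m$ with $\dim V_m\geq2$. The group $\PsAut(X)$ acts through a finite group on the field generated by the ratios of elements of $V_m$. This field has positive transcendence degree, and so does its invariant subfield.
\end{proof}

\section{Examples}\label{sec-ex}

In this final section, we prove Theorem \ref{main-ex}. We use Blanchard's lemma: if $f:X\to X'$ is a morphism of projective varieties with $f_*\mathcal O_X=\mathcal O_{X'}$, then the action of $\Aut^0(X)$ descends to $X'$ (see \cite[Proposition 4.2.1]{bsu}).

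The first example shows that the torus in Theorem \ref{main-lc} can be nontrivial. The device of cutting down an automorphism group by blowing up a subvariety of a product was used by Lesieutre in \cite{lesieutre}.

\begin{ex}\label{ex-lc}
Let $D\subset\mathbb P^2$ be a nodal cubic. We identify $D_\reg$ with $\mathbb C^*$ so that the origin is an inflection point. Let $\lambda\in\mathbb C^*$ be of infinite order. We choose distinct points $p_1,\dots,p_9\in\mathbb C^*$ with
$$
p_1\cdots p_9=1,\qquad p_1/p_2=\lambda.
$$
They are cut out on $D$ by another cubic. So the blow-up $S$ of $\mathbb P^2$ at these points is a relatively minimal elliptic surface, and the strict transform $F$ of $D$ is a fiber. No four of the points are collinear, so they contain four points in general position. Hence $\Aut^0(S)$ is trivial.

Let $\nu:\mathbb P^1\to F$ be the normalization which extends the identification above. The exceptional curves $E_1$ and $E_2$ are sections. The translation by $E_1-E_2$ is an automorphism $\phi$ of $S$ with $\phi(\nu(u))=\nu(\lambda u)$. Consider the smooth curve
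$$
C=\{(u,\nu(u))\mid u\in\mathbb P^1\}\subset\mathbb P^1\times S,
$$
and let $X$ be the blow-up of $\mathbb P^1\times S$ along $C$. The automorphism $(u,y)\mapsto(\lambda u,\phi(y))$ preserves $C$, so it lifts to an automorphism $g$ of $X$. We check three properties.

First, $\Aut^0(X)$ is trivial. Indeed, it descends to a subgroup of $\Aut^0(\mathbb P^1\times S)=\operatorname{PGL}_2(\mathbb C)$ which preserves $C$, and $\nu$ is birational.

Next, $X$ is of lc Calabi--Yau type. For $a\ne b\in\mathbb P^1$, the divisor
$$
\{a,b\}\times S+\mathbb P^1\times F
$$
is a normal crossing anticanonical divisor, and it has multiplicity one along $C$. Hence its strict transform $B_{a,b}$ satisfies $K_X+B_{a,b}\sim0$, and $(X,B_{a,b})$ is lc.

Finally, let $f,f'$ be a basis of $H^0(S,-K_S)$ such that $f$ defines $F$. Then $f'$ vanishes nowhere on $F$. A section $q\otimes f+q'\otimes f'$ of $-K_{\mathbb P^1\times S}$ vanishes on $C$ if and only if $q'=0$. Therefore
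$$
H^0(X,-K_X)=H^0(\mathbb P^1,\mathcal O_{\mathbb P^1}(2))\otimes f.
$$
Up to a common scalar, the eigenvalues of $g$ on this space are $\lambda^{-1}$, $1$, and $\lambda$. So $g$ acts on $|-K_X|$ with infinite order.

We note that $g$ preserves $B_{0,\infty}$, while the orbit of $B_{1,-1}$ is infinite. Thus Corollary \ref{cor-index} is false for lc pairs. Taking products of copies of $X$, we see that the torus in Theorem \ref{main-lc} can have arbitrarily large dimension.
\end{ex}

\begin{rem}
We can repeat this construction with a cuspidal cubic, using nine distinct points of $D_\reg\simeq\mathbb C$ with sum zero. Then $\Aut^0(X)$ is again trivial, and $g$ acts on $|-K_X|$ by a nontrivial unipotent transformation. So the conclusion of Theorem \ref{main-lc} fails for this smooth rational threefold, whose anticanonical divisors are not lc.
\end{rem}

The second example shows that nefness of $-K_X$ cannot replace our hypothesis. It is a higher rank version of the ruled surface in \cite[Example 1.7]{dps}.

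\begin{ex}\label{ex-nef}
Let $E$ be an elliptic curve. For $d\geq2$, we put $J=E^d$ and $W=H^1(J,\mathcal O_J)$. Let
$$
0\to W^*\otimes\mathcal O_J\to\mathcal E\to\mathcal O_J\to0
$$
be the extension whose class is $\id\in W^*\otimes W$. We put $X=\mathbb P_J(\mathcal E)$, which has dimension $2d$. Since $\mathcal E$ is an extension of trivial bundles, $-K_X=\mathcal O_X(d+1)$ is nef. We have $H^0(X,\mathcal O_X(1))=W^*$, and hence
$$
\Sym^{d+1}W^*\subset H^0(X,-K_X).
$$

An element of $\Aut^0(X)$ covers a translation $t$ of $J$. It preserves $\mathcal O_X(1)$, because $\mathcal E\otimes\mathcal N$ has no nonzero sections for nontrivial $\mathcal N\in\operatorname{Pic}^0(J)$. So it is given by an isomorphism $t^*\mathcal E\simeq\mathcal E$. This isomorphism preserves the subbundle generated by global sections. It acts on that subbundle by some $\beta\in\GL(W^*)$, and on the quotient by a scalar $c$. Since $t^*$ is the identity on $W$, comparing extension classes gives $\beta=c\cdot\id$. Thus $\Aut^0(X)$ acts on $\Sym^{d+1}W^*$ by scalars.

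On the other hand, let $\psi\in\operatorname{SL}_d(\mathbb Z)\subset\Aut(J)$. The extensions $\psi^*\mathcal E$ and $\mathcal E$ differ by the linear automorphism of $W^*$ induced by $\psi$. So $\psi$ lifts to an automorphism of $X$, which acts on $\mathbb P(W^*)$ by the natural projective representation. Consequently, a subgroup of
$$
\rho_{-1}(\Aut(X))/\rho_{-1}(\Aut^0(X))
$$
maps onto $\operatorname{PSL}_d(\mathbb Z)$, which is not virtually solvable. For $d=2$, we obtain Theorem \ref{main-ex} (ii).
\end{ex}

\begin{thebibliography}{DPS}

\bibitem[A]{ambro}
F.~Ambro, The moduli b-divisor of an lc-trivial fibration, Compos. Math. \textbf{141} (2005), 385--403.

\bibitem[BSU]{bsu}
M.~Brion, P.~Samuel, V.~Uma, {\em Lectures on the structure of algebraic groups and geometric applications}, Hindustan Book Agency, New Delhi, 2013.

\bibitem[D]{deligne}
P.~Deligne, Th\'eorie de Hodge, II, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{40} (1971), 5--57.

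\bibitem[DPS]{dps}
J.-P.~Demailly, T.~Peternell, M.~Schneider, Compact complex manifolds with numerically effective tangent bundles, J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem[FG]{fg}
O.~Fujino, Y.~Gongyo, Log pluricanonical representations and the abundance conjecture, Compos. Math. \textbf{150} (2014), 593--620.

\bibitem[G]{gizatullin}
M.~H.~Gizatullin, Rational $G$-surfaces, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 110--144.

\bibitem[KM]{km}
J.~Koll\'ar, S.~Mori, {\em Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics \textbf{134}, Cambridge University Press, 1998.

\bibitem[Le]{lesieutre}
J.~Lesieutre, A projective variety with discrete, non-finitely generated automorphism group, Invent. Math. \textbf{212} (2018), 189--211.

\bibitem[Lo]{looijenga}
E.~Looijenga, Discrete automorphism groups of convex cones of finite type, Compos. Math. \textbf{150} (2014), 1939--1962.

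\bibitem[M]{mcmullen}
C.~T.~McMullen, Dynamics on blowups of the projective plane, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{105} (2007), 49--89.

\bibitem[NU]{nu}
I.~Nakamura, K.~Ueno, An addition formula for Kodaira dimensions of analytic fibre bundles whose fibre are Moi\v sezon manifolds, J. Math. Soc. Japan \textbf{25} (1973), 363--371.

\bibitem[N]{nakayama}
N.~Nakayama, {\em Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, Mathematical Society of Japan, 2004.

\bibitem[S]{serebrennikov}
D.~Serebrennikov, Constructibility aspects of the cone conjecture, preprint (2026), arXiv:2604.27303.

\bibitem[T]{totaro}
B.~Totaro, The cone conjecture for Calabi--Yau pairs in dimension $2$, Duke Math. J. \textbf{154} (2010), 241--263.

\bibitem[U]{ueno}
K.~Ueno, {\em Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Mathematics \textbf{439}, Springer, 1975.

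\end{thebibliography}

\end{document}
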